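\documentclass[12pt,a4paper]{article}
\usepackage[left=1.2in,right=1.2in,top=.8in,bottom=.8in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}
\title{A short proof of stability in an inverse problem\\ for a semi-linear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
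Lassas, Liimatainen, Potenciano-Machado and Tyni proved that the potential $a(x,t)$ in $\square u+au^m=0$ on $\R^{n+1}$ depends H\"older continuously on the pairing of the Dirichlet-to-Neumann map with one fixed measurement function. We give a short proof that treats all $n\geq1$ and $m\geq2$ at once. The boundary value is a sum of two real plane waves with an adjustable phase. One Fourier coefficient of the measurement with respect to this phase gives a prescribed value of the Fourier transform of $a$, and the basic energy inequality controls the error. The resulting H\"older exponent, $1/(m+7)$, is larger than the original one and does not depend on the dimension. The argument also reconstructs $a$ from finitely many noisy scalar measurements.
\end{abstract}

This paper is about the recovery of the potential $a=a(x,t)$ in the problem
\begin{equation}\label{eq:wave}
\begin{cases}
\square u+au^m=0 &\text{in } Q=\Omega\times(0,T),\\
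u=f &\text{on } \Sigma=\p\Omega\times[0,T],\\
u|_{t=0}=\p_tu|_{t=0}=0 &\text{in }\Omega
\end{cases}
\end{equation}
from measurements on $\Sigma$. Throughout, $\Omega\subset\R^n$, $n\geq1$, is a bounded domain with smooth boundary, $\square=\p_t^2-\Delta$, and $m\geq2$ is an integer. Potentials and solutions are real-valued. We fix an integer $s$ with $s+1>(n+1)/2$ and write $k=s+1$, so that
\[
k\geq2\quad\text{and}\quad n+1<2k.
\]

Let $E^l=\bigcap_{0\leq j\leq l}C^j([0,T];H^{l-j}(\Omega))$. By a solution of \eqref{eq:wave} we mean a solution in $E^2\cap L^\infty(Q)$. There is at most one (Lemma~\ref{lem:forward}), and when it exists the Dirichlet-to-Neumann map (DN map) is given by
\[
\Lambda f=\p_\nu u|_\Sigma .
\]
Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT22} define $\Lambda$ by means of small solutions in $E^{s+1}$. Since $E^{s+1}\subset E^2\cap L^\infty(Q)$, the two definitions agree on their data.

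Let us recall some earlier work. Inverse problems for linear wave equations are treated in the monograph \cite{KKL01}. Kurylev, Lassas and Uhlmann \cite{KLU18} showed that the interaction of waves in a non-linear equation can be used to solve problems that are open in the linear case. Their method, now called higher order linearization, was made quantitative for \eqref{eq:wave} in \cite{LLPT22}. That proof expands the solution in $m$ small parameters, takes a mixed finite difference, and inserts concentrating Gaussian plane waves. If $n\geq2$, it then inverts a Radon transform and interpolates between Sobolev spaces.

Stability was later proved on Lorentzian manifolds, for $m\geq4$, using Gaussian beams \cite{LLPT25}. Geometric optics solutions have given H\"older estimates for a linearized Neumann-to-Dirichlet map \cite{HL26}, and for a damped equation with time-independent coefficients \cite{BKV26}. Closest to our treatment of the non-linearity is the work of Anttila and Tyni \cite{AT26}, who use a single small amplitude and estimates at the energy level. They prove uniqueness for rough potentials and non-integer powers, by concentrating both the incoming wave and the test function and passing to the Radon transform. In the problem considered here the test function is fixed.

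We now state the results, in the setting of \cite{LLPT22}. Let $d$ be the diameter of the smallest closed ball containing $\Omega$. After a translation, $\abs{x}\leq d/2$ in $\Omega$. Let $\lambda>0$ and $T\geq2d+2\lambda$, and put $t_1=d+\lambda$ and $t_2=T-d-\lambda$.

\begin{definition}[Admissible potentials]
Fix $L>0$. A function $a\in C_c^{s+1}(\Omega\times\R)$ is admissible if $\norm{a}_{C^{s+1}}\leq L$ and $\supp a\subset\Omega\times[t_1,t_2]$. We extend it by zero to $\R^{n+1}$.
\end{definition}

The \emph{measurement function} is $\psi=v_0|_\Sigma$, where $v_0\in C^\infty(\overline Q)$ is any function with
\begin{equation}\label{eq:v0}
\square v_0=0,\qquad v_0=1\ \text{ in }\Omega\times[t_1,t_2],\qquad v_0|_{t=T}=\p_tv_0|_{t=T}=0 .
\end{equation}
This includes the measurement function of \cite{LLPT22}. For an example, fix a smooth $\chi:\R\to[0,1]$ with
\begin{equation}\label{eq:chi}
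\chi(p)=0\ \text{ for } p\leq (d+\lambda)/2,\qquad \chi(p)=1\ \text{ for } p\geq d/2+\lambda,
\end{equation}
and take $v_0=\chi(T-t+x_1)$. The brackets $\langle\cdot,\cdot\rangle$ denote the inner product of $L^2(\Sigma)$. Note that $\langle\psi,g\rangle$ only involves $g$ on $\widetilde\Sigma=\Sigma\cap\supp v_0$.

We need only a special class of boundary values. Call $v\in C^\infty(\overline Q)$ a \emph{free wave} if $\square v=0$ and $v$ vanishes near $t=0$. Fix $\eps_0>0$ and let
\[
\F=\big\{v|_\Sigma:\ v\text{ is a free wave},\ \norm{v}_{C^{s+1}(\overline Q)}\leq\kappa,\ \norm{v|_\Sigma}_{H^{s+1}(\Sigma)}\leq\eps_0\big\}.
\]
Here $\kappa>0$ is the constant of Lemma~\ref{lem:forward}, which ensures that $\Lambda$ is defined on $\F$ for every admissible potential. Constants denoted by $C$ or $c$ depend only on $\Omega,T,\lambda,m,s,L$ and $\eps_0$. In the next three statements, $a_1$ and $a_2$ are admissible and $\Lambda_1$ and $\Lambda_2$ are their DN maps.

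\begin{theorem}[Uniqueness]\label{thm:uniqueness}
If $\langle\psi,\Lambda_1f\rangle=\langle\psi,\Lambda_2f\rangle$ for all $f\in\F$, then $a_1=a_2$.
\end{theorem}

This is the limit $\delta\to0$ of the main theorem.

\begin{theorem}[Stability]\label{thm:stability}
Let $\delta>0$ and suppose that
\begin{equation}\label{eq:data}
\abs{\langle\psi,\Lambda_1f-\Lambda_2f\rangle}\leq\delta
\end{equation}
for all $f\in\F$. Then
\[
\norm{a_1-a_2}_{L^\infty(Q)}\leq C\delta^{1/(m+7)} .
\]
\end{theorem}

Theorem~\ref{thm:stability} contains the main theorem of \cite{LLPT22}, which is the following statement.

\begin{corollary}[{\cite[Theorem 2]{LLPT22}}]\label{cor:original}
Let $0<\delta<M$, and suppose that \eqref{eq:data} holds for all boundary values with $\norm{f}_{H^{s+1}(\Sigma)}\leq\eps_0$. Then $\norm{a_1-a_2}_{L^\infty(Q)}\leq C_M\delta^{\sigma(s)}$, where
\[
\sigma(s)=\begin{cases}
\frac{m-1}{(2m-1)(m(s+2)+1)}, & n=1,\\[4pt]
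\frac{m-1}{2n(2m-1)(m(s+2)+1)}, & n\geq2.
\end{cases}
\]
\end{corollary}

Indeed, $s\geq1$ gives $\sigma(s)<1/(6m+2)<1/(m+7)$, so one can take $C_M=CM^{1/(m+7)-\sigma(s)}$. For example, when $n=3$ and $m=s=2$, the exponent improves from $1/162$ to $1/9$. We do not claim that $1/(m+7)$ is optimal.

The proof also gives a reconstruction from noisy data. The noise may depend on $f$ in an arbitrary way.

\begin{theorem}[Reconstruction]\label{thm:noise}
Let $a$ be admissible, let $0<\delta\leq1$, and let $\D:\F\to\R$ satisfy $\abs{\D(f)-\langle\psi,\Lambda f\rangle}\leq\delta$ for all $f\in\F$. The trigonometric polynomial $a_\delta$ defined in \eqref{eq:adelta} satisfies
\[
\norm{a-a_\delta}_{L^\infty(Q)}\leq C\delta^{1/(m+7)}.
\]
It is computed from the values of $\D$ at no more than $C\delta^{-2/(m+7)}$ boundary values, which do not depend on $a$.
\end{theorem}

Let us describe the proof. If $v$ is a free wave of amplitude $\eps$, then Green's formula shows that the measurement gives $\int_Qav^m$ up to an error $O(\eps^{2m-1})$. This error does not grow with the frequency of $v$, and Gr\"onwall's inequality suffices to bound it. Next, every vector of $\R^{n+1}$ is a sum of two null vectors. A sum $v$ of two opposite plane waves can therefore be tuned so that $v^m$ contains any prescribed Fourier mode. To isolate this mode, we shift the phases of the two waves by $\theta$ and $2\theta$, and take the coefficient of $\e^{i(2m-1)\theta}$. Fourier inversion finishes the proof. No multi-parameter expansion, concentrating wave, Radon transform or Sobolev interpolation is needed.

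Several of these ideas are borrowed. The function $v_0$, its use in Green's formula, and the use of opposite plane waves come from \cite{LLPT22}. Obtaining a Fourier transform from products of exponential solutions goes back to Calder\'on \cite{Ca80}. It was applied to elliptic equations with power non-linearities in \cite{FO20,LLLS21,LSX22}. Selecting one term of a non-linear response by varying the phases of the inputs is a form of polarization. In magnetic resonance it is known as phase cycling \cite{BKE84}, and advancing all phases together at different integer rates is the ``cogwheel'' scheme of \cite{LMH02}. Our contribution is to combine these ideas with the frequency-independent error bound of Proposition~\ref{prop:identity}.

Section~\ref{sec:forward} derives that bound, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:stability} and~\ref{thm:noise}. Appendix~\ref{app:forward} contains the routine verification that the DN map is well defined. No result of \cite{LLPT22} is used.

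\section{The forward problem and an integral identity}\label{sec:forward}

We start with the basic energy inequality.

\begin{lemma}\label{lem:energy}
Let $w\in E^2$ satisfy $w|_\Sigma=0$ and $w|_{t=0}=\p_tw|_{t=0}=0$. If $\abs{\square w}\leq B(\abs w+b)$ in $Q$ for constants $B,b\geq0$, then $\norm{w}_{L^2(Q)}\leq C_B\,b$.
\end{lemma}

\begin{proof}
The function $e(t)=\int_\Omega(w^2+(\p_tw)^2+\abs{\nabla w}^2)\d x$ satisfies $e(0)=0$ and
\[
e'(t)=2\int_\Omega(w+\square w)\,\p_tw\d x\leq C_B\big(e(t)+b^2\big).
\]
Now apply Gr\"onwall's inequality.
\end{proof}

\begin{lemma}\label{lem:forward}
Let $a$ be admissible. Problem \eqref{eq:wave} has at most one solution. There is $\kappa>0$, depending only on $\Omega,T,m,s$ and $L$, with the following property. If $v$ is a free wave with $\norm{v}_{C^k(\overline Q)}\leq\kappa$, then \eqref{eq:wave} with $f=v|_\Sigma$ has a solution $u$, and $\abs u\leq1$.
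\end{lemma}

The proof is in Appendix~\ref{app:forward}. A reader who takes the DN map of small solutions as given may skip it. A uniform bound for $\abs u$ is then part of the definition, and the value of this bound only affects the constants below.

\begin{proposition}[Integral identity]\label{prop:identity}
Let $a$ be admissible. Let $v$ be a free wave with $\norm{v}_{C^k(\overline Q)}\leq\kappa$ and $\abs v\leq\eps\leq1$, and let $f=v|_\Sigma$. Then
\begin{equation}\label{eq:identity}
\langle\psi,\Lambda f\rangle=\langle\psi,\p_\nu v\rangle+\int_Qav^m\d x\d t+\mathcal R,\qquad \abs{\mathcal R}\leq C\eps^{2m-1}.
\end{equation}
\end{proposition}

\begin{proof}
The difference $w=u-v$ has zero initial and boundary values, and $\square w=-au^m$. By Green's formula and \eqref{eq:v0},
\[
\langle\psi,\p_\nu w\rangle=-\int_Qv_0\,\square w\d x\d t=\int_Qau^m\d x\d t .
\]
Thus the identity holds with $\mathcal R=\int_Qa(u^m-v^m)\d x\d t$. Since $\abs w\leq2$, the binomial expansion of $(v+w)^m$ gives
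\begin{equation}\label{eq:binomial}
\abs{u^m-v^m}\leq C(\eps^{m-1}\abs w+w^2).
\end{equation}
In particular $\abs{\square w}\leq C(\abs w+\eps^m)$, so $\norm{w}_{L^2(Q)}\leq C\eps^m$ by Lemma~\ref{lem:energy}. Integrating \eqref{eq:binomial} over $Q$ now gives $\abs{\mathcal R}\leq C(\eps^{2m-1}+\eps^{2m})$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We write $z=(x,t)$, $\zeta=(\xi,\tau)$ and $\widehat g(\zeta)=\int_{\R^{n+1}}\e^{-i\zeta\cdot z}g(z)\d z$.

\subsection{Proof of Theorem \ref{thm:stability}}

Let $q=a_1-a_2$. Since $\abs q\leq2L$, we may assume that $\delta\leq1$.

\medskip
\noindent\textbf{Step 1: two plane waves.}
Given $\zeta=(\xi,\tau)$, choose a unit vector $\omega$ with $\xi=\abs\xi\omega$, and set
\[
p_\pm=t\pm x\cdot\omega,\qquad \alpha=\frac{\tau+\abs\xi}{2},\qquad \beta=\frac{\tau-\abs\xi}{2(m-1)} .
\]
Then $\abs\alpha,\abs\beta\leq\abs\zeta$ and $\alpha p_++(m-1)\beta p_-=\zeta\cdot z$. For $\eps>0$ and $\theta\in\R$ define
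\[
v_{\zeta,\theta}=\frac\eps2\Big(\chi(p_+)\cos(\theta-\alpha p_+)+\chi(p_-)\cos(2\theta-\beta p_-)\Big).
\]
Any smooth function of $p_+$ or of $p_-$ solves the wave equation. By \eqref{eq:chi} and $\abs{x\cdot\omega}\leq d/2$, both cut-offs vanish in $\overline Q$ for $t\leq\lambda/2$, and both equal $1$ for $t\geq t_1$. So $v_{\zeta,\theta}$ is a free wave, and $\abs{v_{\zeta,\theta}}\leq\eps$.

If $R\geq1$ and $\abs\zeta\leq R$, the derivatives of $v_{\zeta,\theta}$ of order at most $k$ are bounded by $C\eps R^k$. Hence there is $c\in(0,1]$ such that $\norm{v_{\zeta,\theta}}_{C^k(\overline Q)}\leq\kappa$ and $f_{\zeta,\theta}:=v_{\zeta,\theta}|_\Sigma\in\F$ whenever
\begin{equation}\label{eq:small}
\abs\zeta\leq R\quad\text{and}\quad \eps R^k\leq c .
\end{equation}

For $t\geq t_1$, the wave is a trigonometric polynomial in $\theta$ with four terms:
\[
v_{\zeta,\theta}=\frac\eps4\Big(\e^{-i\beta p_-}\e^{2i\theta}+\e^{-i\alpha p_+}\e^{i\theta}+\e^{i\alpha p_+}\e^{-i\theta}+\e^{i\beta p_-}\e^{-2i\theta}\Big).
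\]
A sum of $m$ numbers from $\{2,1,-1,-2\}$ equals $2m-1$ only if one of them is $1$ and all the others are $2$. Therefore
\begin{equation}\label{eq:phase}
\frac1{2\pi}\int_0^{2\pi}\e^{-i(2m-1)\theta}\,v_{\zeta,\theta}(z)^m\d\theta
=m\Big(\frac\eps4\Big)^m\e^{-i\zeta\cdot z}\qquad\text{for } z\in\Omega\times[t_1,t_2].
\end{equation}

\medskip
\noindent\textbf{Step 2: the Fourier transform of $q$.}
Assume \eqref{eq:small}. Subtracting the identities \eqref{eq:identity} for $a_1$ and $a_2$, and using \eqref{eq:data}, we get
\[
\Big|\int_Qq\,v_{\zeta,\theta}^m\d z\Big|\leq\delta+C\eps^{2m-1}\qquad\text{for all }\theta .
\]
Multiply \eqref{eq:phase} by $q$ and integrate in $z$. This gives
\begin{equation}\label{eq:fourier}
\abs{\widehat q(\zeta)}\leq C(\delta\eps^{-m}+\eps^{m-1})\qquad\text{for }\abs\zeta\leq R .
\end{equation}

\medskip
\noindent\textbf{Step 3: Fourier inversion.}
Fix a Schwartz function $\phi$ on $\R^{n+1}$ such that $\widehat\phi$ is supported in the unit ball and equals $1$ near the origin. Let $\phi_R(z)=R^{n+1}\phi(Rz)$. The integral of $\phi$ is $1$ and all its moments of positive order vanish. Taylor's formula for $g(z-y/R)$, integrated against $\phi(y)$, therefore gives
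\begin{equation}\label{eq:mollify}
\norm{g-g*\phi_R}_{L^\infty}\leq CR^{-k}\norm{g}_{C^k}
\end{equation}
for every $g\in C^k(\R^{n+1})$ with bounded derivatives up to order $k$. Apply this to $q$, and bound $q*\phi_R$ by the Fourier inversion formula and \eqref{eq:fourier}. If $R\geq1$ and $\eps R^k\leq c$, we obtain
\[
\norm{q}_{L^\infty}\leq CR^{-k}+CR^{n+1}(\delta\eps^{-m}+\eps^{m-1}).
\]
Now choose
\begin{equation}\label{eq:parameters}
h=\delta^{1/(m+7)},\qquad R=h^{-1/k},\qquad \eps=c\,h^{1+4/m}.
\end{equation}
Since $h\leq1$, we have $R\geq1$ and $\eps R^k\leq c$. Since $n+1<2k$ and $(m-1)(1+4/m)\geq3$, we also have
\begin{equation}\label{eq:sizes}
R^{-k}=h,\qquad R^{n+1}\leq h^{-2},\qquad \delta\eps^{-m}+\eps^{m-1}\leq Ch^3 .
\end{equation}
Hence $\norm{q}_{L^\infty}\leq Ch$, which is the claim. \qed

\subsection{Proof of Theorem \ref{thm:noise}}

Keep the parameters \eqref{eq:parameters}, and let $\abs\zeta\leq R$. The function
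\[
P(\theta)=\langle\psi,\p_\nu v_{\zeta,\theta}\rangle+\int_Qa\,v_{\zeta,\theta}^m\d z
\]
is a trigonometric polynomial of degree at most $2m$. Its first term has degree at most $2<2m-1$. By \eqref{eq:phase}, the coefficient of $\e^{i(2m-1)\theta}$ in $P$ is thus $m(\eps/4)^m\,\widehat a(\zeta)$.

This coefficient is also the mean of $\e^{-i(2m-1)\theta}P(\theta)$ over the points $\theta_l=2\pi l/(4m)$, $l=1,\dots,4m$, because all frequencies of that function lie in $[-4m+1,1]$. By Proposition~\ref{prop:identity}, $\D(f_{\zeta,\theta})$ differs from $P(\theta)$ by at most $\delta+C\eps^{2m-1}$. It follows from \eqref{eq:sizes} that
\[
J(\zeta):=\frac{(4/\eps)^m}{4m^2}\sum_{l=1}^{4m}\e^{-i(2m-1)\theta_l}\,\D(f_{\zeta,\theta_l})
\qquad\text{satisfies}\qquad \abs{J(\zeta)-\widehat a(\zeta)}\leq Ch^3 .
\]
Define
\begin{equation}\label{eq:adelta}
a_\delta(z)=T^{-n-1}\sum_{\zeta\in\frac{2\pi}T\Z^{n+1},\ \abs\zeta\leq R}\widehat\phi(\zeta/R)\,J(\zeta)\,\e^{i\zeta\cdot z}.
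\end{equation}
The sum has at most $CR^{n+1}\leq Ch^{-2}$ terms, and each uses $4m$ values of $\D$.

The open cube $(-T/2,T/2)^n\times(0,T)$ contains $Q$ and the support of $a$. Let $g$ be the extension of $a$ from this cube that is $T$-periodic in each variable. Then $\norm{g}_{C^k}\leq L$, and the Fourier coefficients of $g$ are $T^{-n-1}\widehat a(\zeta)$. So replacing $J$ by $\widehat a$ in \eqref{eq:adelta} produces $g*\phi_R$. By \eqref{eq:mollify},
\[
\norm{a-a_\delta}_{L^\infty(Q)}\leq CR^{-k}+Ch^{-2}h^3\leq Ch .
\]
This proves the theorem. \qed

\appendix
\section{Solvability of the forward problem}\label{app:forward}

\begin{proof}[Proof of Lemma \ref{lem:forward}]
The difference $w$ of two bounded solutions satisfies $\abs{\square w}\leq B\abs w$ for some $B$. It vanishes by Lemma~\ref{lem:energy} with $b=0$.

For existence, let $A=-\Delta$ with the Dirichlet boundary condition. We use a standard form of elliptic regularity \cite[Lemma 3.1]{Th06}: for integers $l\geq0$,
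\[
D(A^{l/2})=\{g\in H^l(\Omega):\ \Delta^jg|_{\p\Omega}=0\text{ for }0\leq j<l/2\},
\]
and the norms $\norm{A^{l/2}g}_{L^2}$ and $\norm{g}_{H^l}$ are equivalent on this space. In particular, $H^k_0(\Omega)\subset D(A^{k/2})$.

Since $k>n/2$, the space $X=C([0,T];H^k(\Omega))$ is an algebra and embeds in $L^\infty(Q)$. If $u\in X$, then $au^m\in C([0,T];H_0^k(\Omega))$, because $a\in C^k_c(\Omega\times\R)$. Define
\[
\Phi(u)(t)=v(t)-\int_0^tA^{-1/2}\sin\big((t-t')A^{1/2}\big)\,(au^m)(t')\d t' .
\]
By the spectral theorem, $\Phi(u)-v\in C^j([0,T];D(A^{(k+1-j)/2}))$ for $j=0,1,2$. This function lies in $E^2$, has zero initial and boundary values, and solves $\square(\Phi(u)-v)=-au^m$. A fixed point of $\Phi$ is therefore a solution of \eqref{eq:wave}.

For $u,\tilde u$ in the closed ball of radius $\rho$ in $X$, the same theorem and the algebra property give
\[
\norm{\Phi(u)}_X\leq C_1(\kappa+\rho^m),\qquad
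\norm{\Phi(u)-\Phi(\tilde u)}_X\leq C_1\rho^{m-1}\norm{u-\tilde u}_X,
\]
where $C_1$ depends only on $\Omega,T,m,s$ and $L$. Take $\rho$ so small that $C_1\rho^{m-1}\leq1/2$ and $\abs u\leq1$ for all $u$ in the ball, and let $\kappa=\rho/(2C_1)$. Then $\Phi$ is a contraction of the ball into itself, and its fixed point is the required solution.
\end{proof}

\end{document}
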